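\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{\bf Spin glass behavior upon mixing frozen and random exchanges:\\
prescribed phase diagrams in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic Ising models in dimension $d\ge2$ with finite range pair
exchanges, some of them frozen and the others independent diluted $\pm J$
variables. We prove that the paramagnetic, ferromagnetic and spin glass
phases can be placed on any three disjoint compact sets of concentrations
and temperatures, provided disorder is present on the third set. The spin
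glass has Edwards-Anderson long range order, while all its disorder
averaged two-spin correlations decay exponentially. For $d\ge4$ it is also
chaotic in the disorder and has uncountably many pure states. A second,
explicit model is solved up to its phase boundaries. Its spin
glass~/~ferromagnet frontier is not reentrant at the tricritical point and
has exactly one turning point below it. This proves a conjecture that
M\'elin and Peysson drew from a Bethe-Peierls calculation.
\end{abstract}

\section{Introduction}

When ferromagnetic and antiferromagnetic exchanges are mixed at random,
one expects a paramagnet, a ferromagnet and a spin glass. If all the
exchanges are independent $\pm J$ variables, gauge symmetry restricts the
arrangement of these phases: a concentration at which Nishimori's line is
disordered cannot be ferromagnetic at any temperature~\cite{Nishimori}.
M\'elin and Peysson~\cite{MP} observed that this argument fails when some
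exchanges are frozen. Their Bethe-Peierls study of a Husimi cactus led to
the following picture.
\begin{itemize}
\item[(i)] Dilution turns a weakly frustrated ferromagnet into a spin
glass, along a reentrant frontier.
\item[(ii)] With $\pm J$ disorder, the ferromagnet first gains ground on
the spin glass upon cooling from the tricritical point. The frontier then
turns back.
\item[(iii)] Dilution can turn a spin liquid into a spin glass.
\end{itemize}
They conjectured that there are finite dimensional models with the phase
diagram (ii).

Non reentrant frontiers have since been found numerically on a
hierarchical lattice~\cite{Guven}. Among rigorous results, the closest are
due to Pei. He obtained the sequence paramagnet, ferromagnet, paramagnet
at one concentration on a decorated square lattice~\cite{Pei1}, and spin
glass order on the Migdal-Kadanoff lattice~\cite{Pei2}. The conjecture
requires a spin glass phase at positive temperature, together with control
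of its frontier with the ferromagnet.

The purpose of this article is to prove the conjecture on periodic
lattices, and to show that much more is true. Once frozen exchanges are
allowed, {\sl any} arrangement of the three phases occurs in every
dimension $d\ge2$, outside an arbitrarily thin neighborhood of the
boundaries and on any compact range of parameters. For $d\ge4$ the spin
glass has properties that a ferromagnet in a random local gauge does not
have. The lattices are designed for the purpose, and nothing is claimed
about the nearest neighbor Edwards-Anderson model.

Section~\ref{sec:model} defines the class of models and states the
results. Section~\ref{sec:dec} constructs the first model and treats its
paramagnetic phase. Its two ordered phases are studied in
section~\ref{sec:order}. The frontier of the second model is determined in
section~\ref{sec:exact}, and section~\ref{sec:liquid} deals with the
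dilution of a spin liquid.

\section{The model}
\label{sec:model}

\subsection{Decorated lattices and their phase diagrams}

In a {\sl decorated model}, each site and each edge of $\Z^d$ carries a
finite set of Ising spins, in a translation invariant way. A bond joins
two spins of one site, two spins of one edge, or a spin of an edge to a
spin of one of its endpoints. Parallel bonds are allowed. The Hamiltonian
is
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j .
\end{equation}
A bond is either {\sl frozen}, with a fixed real value, or {\sl random}.
The random bonds are independent, with the distribution used in
Ref.~\cite{MP},
\begin{equation}
\label{eq:law}
p(\theta)=(1-\lambda)(1-\mu)\,\delta(\theta-1)+\mu\,\delta(\theta)
+\lambda(1-\mu)\,\delta(\theta+1).
\end{equation}
The graph and the frozen values do not depend on $\lambda$, $\mu$ or
$T=1/\beta$. Two spins $\sigma_x^+,\sigma_x^-$ of each site are called
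{\sl principal}. The {\sl sites of} a spin are the site that carries it,
or the two ends of the edge that carries it.

We write $\av{\cdot}$ for the thermal average and $\E$ for the disorder
average. The probability $\PP$ includes both kinds of randomness. Let
$C_{ij}=\av{\sigma_i\sigma_j}$ in a cube $\Lambda_L$ with free boundary
conditions, whose side $L$ is a power of two.

\begin{theorem}
\label{th:main}
Let $d\ge2$ and $\varepsilon>0$. Let $\cK_P,\cK_F,\cK_{SG}$ be disjoint
compact sets of parameters
$(\lambda,\mu,T)\in[0,1]\times[0,1)\times(0,\infty)$, such that $\theta$
has positive variance on $\cK_{SG}$. There are a decorated model and
constants $C,c>0$ such that the following holds for all large $L$.
\begin{itemize}
\item[(a)] On $\cK_P$, $\E|C_{ij}|\le Ce^{-c|i-j|}$ for all spins, and the
infinite volume Gibbs state is almost surely unique.
\item[(b)] On $\cK_F$, $\E\,C_{ij}\ge1-\varepsilon$ for all principal
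spins at distinct sites.
\item[(c)] On $\cK_{SG}$, $\E\,C_{ij}^2\ge1-\varepsilon$ for all principal
spins at distinct sites, whereas $|\E\,C_{ij}|\le Ce^{-c|i-j|}$ for all
spins, principal or not.
\end{itemize}
If $d\ge4$, the model has two more properties at each point of $\cK_{SG}$.
\begin{itemize}
\item[(d)] Resample each random bond independently with probability
$\rho>0$. Draw one configuration from the old Gibbs measure and one from
the new. Their overlap per principal spin has mean square at most
$C/(\rho L)$.
\item[(e)] There are almost surely uncountably many pure states.
\end{itemize}
\end{theorem}

The second bound in (c) excludes ferromagnetic order, and every other
deterministic pattern of magnetization, on every sublattice.

Theorem~\ref{th:main} does not describe the boundaries themselves, while
item (ii) includes a statement asymptotically close to the tricritical
point. This is the object of the second result. As in Ref.~\cite{MP}, the
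phases are here distinguished by the distribution of the local
magnetization. We take it in the infinite volume state obtained with
boundary spins $+1$.

\begin{theorem}
\label{th:exact}
Let $d\ge2$. There are an explicit decorated model, temperatures
$T_t>T_*>0$ and a continuous function $\lambda_F(T)$ such that, for
$\mu=0$ and $0<\lambda<1$:
\begin{itemize}
\item[(a)] If $\lambda>\lambda_F(T)$ and $T>T_t$, all magnetizations
vanish.
\item[(b)] If $\lambda<\lambda_F(T)$, the magnetization of a principal
spin has a positive mean.
\item[(c)] If $\lambda>\lambda_F(T)$ and $T<T_t$, the magnetization of
every spin has an even distribution, with a positive second moment for the
principal spins.
\item[(d)] Put $\lambda_t=\lambda_F(T_t)$. Upon cooling from $T_t$ to
$T_*$, $\lambda_F$ increases strictly, and
$(\lambda_F(T)-\lambda_t)/(T_t-T)$ stays between two positive constants as
$T\uparrow T_t$. Upon cooling from $T_*$ to $0$, $\lambda_F$ decreases
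strictly to a limit $\lambda_0\in(0,\lambda_t)$.
\end{itemize}
\end{theorem}

This is the conjectured diagram, Fig.~4(b) of Ref.~\cite{MP}. For
$\lambda_t<\lambda<\lambda_F(T_*)$, cooling gives the sequence paramagnet,
spin glass, ferromagnet, spin glass.

\subsection{Relation with Nishimori's line}

Suppose that all the bonds are random and $0<\lambda<1/2$. On any graph,
Nishimori's inequality~\cite{Nishimori} gives
$|\E\,C_{ij}(T)|\le\E|C_{ij}(T_N)|$, with
$e^{2/T_N}=(1-\lambda)/\lambda$. Property (b) of Theorem~\ref{th:main} at
$(\lambda,\mu,T)$ is then incompatible with property (a) at
$(\lambda,\mu,T_N)$. Frozen bonds are therefore necessary for
Theorem~\ref{th:main}.

\section{Decimation relations}
\label{sec:dec}

\subsection{Networks}

A {\sl network} is a finite graph of frozen and random bonds with two
terminal spins $u,u'$. Tracing out its other spins leaves a weight
proportional to $1+\kappa uu'$, with $|\kappa|<1$. We call $\kappa$ the
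transmission and $\tanh^{-1}\kappa$ the coupling. Transmissions multiply
in series and couplings add in parallel.

The {\sl balanced network} consists of two parallel paths. One is a random
bond $\theta_1$ in series with a frozen bond $+1$. The other is a random
bond $\theta_2$ in series with a frozen bond $-1$. Its coupling is
$(\theta_1-\theta_2)\tanh^{-1}(\tanh^2\beta)$, which has an even
distribution for all $\lambda$ and $\mu$.

Let $\cK=\cK_P\cup\cK_F\cup\cK_{SG}$, and let $\|\cdot\|$ denote the
maximum modulus over the spin variables.

\begin{lemma}
\label{lem:approx}
Let $f:\cK\to\mathbb R$ and $\alpha:\cK\to(0,1]$ be continuous, and let
$\eta>0$. There is a finite family of networks, with independent
transmissions $\kappa_j$, such that everywhere on $\cK$
\[
\sum_j\ln(1+\alpha\kappa_jX)=fX+R(X)\quad(X=0,\pm1),
\qquad \E\,e^{2\|R\|}\le1+\eta .
\]
\end{lemma}

\begin{proof}
By the series rule, the functions $\E\kappa$ of all networks span an
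algebra on $\cK$. Let $p_+,p_0,p_-$ be the three weights in
(\ref{eq:law}). A frozen bond $+1$, a random bond, and these two in
parallel give
\[
\tanh\beta,\qquad(p_+-p_-)\tanh\beta,\qquad p_+\tanh2\beta+p_0\tanh\beta .
\]
The first function never vanishes and determines $T$. Together with
$p_++p_0+p_-=1$, the other two determine the weights, because the
determinant is proportional to $2\tanh\beta-\tanh2\beta>0$. By the
Stone-Weierstrass theorem, $f/(\alpha\beta)$ is uniformly as close as we
wish to a finite sum $\sum_kc_k\E\kappa^{(k)}$.

Take $n$ copies of the $k$th network, each in series with a frozen bond
$c_k/n$. Every transmission is now $O(1/n)$. Replacing each
$\ln(1+\alpha\kappa_jX)$ by $\alpha\kappa_jX$ thus costs $O(1/n)$ in
total. The mean of $\alpha\sum_j\kappa_j$ converges uniformly to
$\alpha\beta\sum_kc_k\E\kappa^{(k)}$. By Hoeffding's inequality, its
fluctuations exceed $h$ with probability at most $2e^{-cnh^2}$. It remains
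to take $n$ large.
\end{proof}

\subsection{Dimers, masks and links}
\label{sec:links}

The principal spins of a site form a dimer. The site also carries two
spins $a_x,b_x$, which we call its {\sl mask}. We define
\begin{equation}
s_x=\tfrac12(\sigma_x^++\sigma_x^-),\qquad
r_x=\tfrac12(\sigma_x^+-\sigma_x^-),\qquad
\xi_x=a_xb_x,\qquad t_x=\xi_xr_x ,
\end{equation}
and use $(s_x,t_x,a_x,b_x)$ as variables. Either $s_x=\pm1$ and $t_x=0$
(an $s$-site), or $s_x=0$ and $t_x=\pm1$ (a $t$-site). The ferromagnet will
be an ordering of $s$, and the spin glass an ordering of $t$. Neighboring
sites $x,y$ are joined by links of two kinds, each built around a network
with terminals $u,u'$ and transmission $\kappa$.

\medskip\noindent{\sl The $s$-link:}
Frozen bonds $+1$ join $u$ to $\sigma_x^\pm$ and $u'$ to $\sigma_y^\pm$.
The trace over the link is proportional to
\begin{equation}
\label{eq:slink}
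\cosh(2\beta s_x)\cosh(2\beta s_y)\,
\bigl(1+\kappa\tanh^2(2\beta)\,s_xs_y\bigr).
\end{equation}

\noindent{\sl The $t$-link:}
A {\sl multiplier} on $(r,a,b,u)$ consists of four new spins, on which
frozen bonds produce the fields
\[
-r+a+b+u,\qquad r-a+b+u,\qquad r+a-b+u,\qquad r+a+b-u .
\]
Up to a factor $16$, their trace is $\cosh^42\beta$ if $rabu=1$,
$\cosh4\beta$ if $rabu=-1$, and $\cosh3\beta\cosh^3\beta$ if $r=0$. It
therefore has the form $F(r^2)(1+\kappa_0\,rabu)$, with
\begin{equation}
\label{eq:k0}
\kappa_0(\beta)=\frac{\cosh^42\beta-\cosh4\beta}{\cosh^42\beta+\cosh4\beta}
=\Bigl(1+\frac4{\sinh^22\beta}+\frac2{\sinh^42\beta}\Bigr)^{-1}.
\end{equation}
A $t$-link has one multiplier on $(r_x,a_y,b_y,u)$ and one on
$(r_y,a_x,b_x,u')$. Each dimer is thus combined with the mask of the {\sl
other} site. The trace over the link is proportional to
\begin{equation}
\label{eq:tlink}
F(r_x^2)F(r_y^2)\,\bigl(1+\kappa\,\kappa_0^2\,t_xt_y\bigr).
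\end{equation}

\medskip
We also place networks between $\sigma_x^+$ and $\sigma_x^-$, and balanced
networks in parallel between $a_x$ and $b_x$. The latter give a weight
$e^{Y_x\xi_x}$, where the $Y_x$ are independent and evenly distributed.
After all these traces, the Gibbs measure is the product of a measure on
$(s,t)$ and of one measure for each mask.

\begin{lemma}
\label{lem:mask}
For any spin $i$, the thermal average of $\sigma_i$ at fixed $(s,t)$ has
the form
\[
m_i=m_i^0+m_i^1\tanh Y_x ,
\]
where $x$ is a site of $i$. Both terms involve $s$, $t$ and $Y$ only at
the sites of $i$. The function $m_i^0$ is odd in $s$ and does not involve
$Y$, and $m_i^1$ does not involve $Y_x$.
\end{lemma}

\begin{proof}
For $\sigma_x^\pm=s_x\pm\xi_xt_x$ this is immediate. A spin of a network
between them has a conditional mean linear in $\sigma_x^\pm$. A spin of an
$s$-link has a mean that is an odd function of $(s_x,s_y)$. The spins of a
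mask and of its networks have mean zero, by the symmetry
$(a_x,b_x)\to(-a_x,-b_x)$.

Consider a spin of a $t$-link, lying in its network or in the multiplier
on $(r_x,a_y,b_y,u)$. Trace out the other multiplier. The remaining spins
see the outside only through $r_x$, $a_y$, $b_y$ and $r_yξ_x$, which act
on them as fields. These four quantities change sign under
$(\xi_x,a_y,b_y)\to(-\xi_x,-a_y,-b_y)$ at fixed $(s,t)$, and so does the
mean of our spin. The reversal of $(a_y,b_y)$ alone preserves the Gibbs
measure. Averaging over this reversal leaves an odd function of $\xi_x$,
which gives the factor $\tanh Y_x$, with $m_i^0=0$. For the other
multiplier, exchange $x$ and $y$.
\end{proof}

If $i$ and $j$ have no site in common, they are independent at fixed
$(s,t)$. Hence
\begin{equation}
\label{eq:mask}
C_{ij}=\av{m_im_j},\qquad \E\,C_{ij}=\E\av{m_i^0m_j^0},\qquad|m_i^0|\le1 .
\end{equation}
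For principal spins at $x\ne y$, the symmetry $s\to-s$ gives
\begin{equation}
\label{eq:principal}
C_{ij}=\av{s_xs_y}\pm\tanh Y_x\tanh Y_y\,\av{t_xt_y}.
\end{equation}

\subsection{The effective model}
\label{sec:eff}

If $d\ge4$, we call {\sl vertical} the edges along the last axis, and {\sl
layers} the hyperplanes perpendicular to it. If $d=2$ or $3$, no edge is
vertical. Set $\eta=1/(24d)$. The model of Theorem~\ref{th:main} is built
in the following order.
\begin{enumerate}
\item Each vertical edge receives one $t$-link, whose network is a
balanced network in series with a weak frozen bond. With
$\tanh B_e=\kappa\kappa_0^2$, the logarithm of the last factor in
(\ref{eq:tlink}) is $B_et_xt_y-(t_xt_y)^2\ln\cosh B_e$. We take the frozen
bond so weak that $|B_e|\le\eta$ on $\cK$. By compactness,
$\E|B_e|\ge\bar b>0$ on $\cK_{SG}$, with $\bar b\le\eta$. Put
$\delta=\bar b/16$.
\item We fix a large constant $K$, depending on $d$, $\varepsilon$ and
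$\delta$.
\item We put $s$-links on every edge, and $t$-links on every non vertical
edge. Their networks are given by Lemma~\ref{lem:approx}, with accuracy
$\eta/3$ and with $\alpha=\tanh^22\beta$ or $\alpha=\kappa_0^2$. The target
is $f=K$ on $\cK_F\cup\cK_{SG}$ and $f=0$ on $\cK_P$.
\item Since $r_x^2=1-s_x^2$, the prefactors in (\ref{eq:slink}) and
(\ref{eq:tlink}) amount to a non random field on $s_x^2$, bounded by some
$h_0$. We apply Lemma~\ref{lem:approx} to networks inside the dimer, with
$\alpha=1$ and $X=\sigma_x^+\sigma_x^-=2s_x^2-1$. The target is
$2f=5dK+h_0$ on $\cK_F$, the opposite on $\cK_{SG}$, and $0$ on $\cK_P$.
\item We put so many balanced networks in each mask that
$\E\tanh^2Y_x\ge1-\varepsilon/4$ on $\cK_{SG}$. This is possible by the
Berry-Esseen theorem.
\end{enumerate}
On $\cK_F\cup\cK_{SG}$, the weight of $(s,t)$ is the exponential of
\begin{equation}
\label{eq:eff}
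\sum_{e=xy}\bigl(Ks_xs_y+K_et_xt_y+R_e\bigr)
+\sum_x\bigl(h_xs_x^2+R_x\bigr).
\end{equation}
Here $K_e=B_e$ on vertical edges and $K_e=K$ on the others. The field
satisfies $h_x\ge5dK$ on $\cK_F$ and $h_x\le-5dK$ on $\cK_{SG}$, so that
the exchange inside the dimer selects the phase. On $\cK_P$,
(\ref{eq:eff}) holds with $K$ replaced by $0$.

The remainder $R_x$ is a function of $s_x^2$, and $R_e$ is a function of
$s_xs_y$ and $t_xt_y$. On a vertical edge, $R_e$ is even in $t_xt_y$. The
disorder of different sites and edges is independent, and
\begin{equation}
\label{eq:rem}
\E\,e^{2\|R\|}\le1+\eta\le2
\end{equation}
for each remainder. Finally $B_e=\epsilon_e|B_e|$, where the $\epsilon_e$
are uniform signs, independent of each other, of the $|B_e|$ and of the
remainders. If $B_e=0$, we toss an extra coin for $\epsilon_e$.

At fixed $(s,t)$ the masks are independent, and given the masks the other
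spins form independent finite groups. The Gibbs states of (\ref{eq:eff})
therefore correspond one to one to those of the decorated model.

\subsection{The paramagnetic phase}

We prove Theorem~\ref{th:main}(a) by a percolation argument of a standard
type~\cite{vdBM}. Let $U_e$ be the edge term of (\ref{eq:eff}). On $\cK_P$
we have $\E\|U_e\|\le3\eta/2$. Write
$e^{U_e+\|U_e\|}=1+(e^{U_e+\|U_e\|}-1)$, and call $e$ open when the second
term is chosen. Given the spins, the edges are open independently, with
probabilities at most $2\|U_e\|$.

Take two independent copies with the same disorder. The edges open in at
least one copy are dominated by an independent percolation, whose disorder
averaged density is at most $6\eta=1/(4d)$. An open path of length $n$
from a given site has probability at most $2^{-n}$.

Exchanging the two copies on the open cluster of a finite set preserves
their joint weight. This remains true if the copies have different
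boundary conditions, as long as the cluster avoids the boundary. The
influence of the boundary is thus bounded by a connection probability,
which proves uniqueness. The same exchange bounds the covariance of $m_i$
and $m_j$ by twice the probability that their sites are connected. Since
$\av{m_i}=0$ with free boundary conditions, (\ref{eq:mask}) gives (a).

\section{Competition between the spin glass and ferromagnetic phases}
\label{sec:order}

In this section $C$, $C_1$, $C_2$ and $c$ depend on $d$ only. Primed
constants may depend on the model, but are uniform on $\cK$.

\subsection{Method}
\label{sec:method}

We describe the contours on $\cK_{SG}$. Let $W$ be $\Lambda_L$ if
$d\le3$, and one layer of $\Lambda_L$ if $d\ge4$. An edge $xy$ of $W$ is
{\sl broken} if $t_xt_y\ne1$. Two edges are adjacent if they share a site
or a unit square. A {\sl contour} $\gamma$ is a connected component of
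broken edges. Its {\sl box} is the smallest rectangular box that contains
it, and has at most $|\gamma|+1$ sites on each side.

Let $\Gamma$ be a union of contours, and put $\omega_x=s_x+t_x=\pm1$. An
edge with $\omega_x\ne\omega_y$ is broken, and all the broken edges of a
square belong to one contour. The edges of $\Gamma$ with
$\omega_x\ne\omega_y$ therefore meet each square an even number of times.
They form the edge boundary $\partial A$, in $W$, of a set $A\subset W$
with $|A|\le|W|/2$. If $|\gamma|\le L-2$, the complement of the box of
$\gamma$ is connected and lies on one side of the corresponding boundary.
We deduce:
\begin{itemize}
\item[(G)] If no contour has more than $L-2$ edges, the sites outside all
the boxes are $t$-sites and have the same value of $t$.
\end{itemize}

A {\sl pattern} is a set $\Gamma$ together with the values of $(s,t)$ at
its endpoints. It occurs if $\Gamma$ is a union of contours with these
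values. To erase it, we convert each $s$-site touched by $\Gamma$ into a
$t$-site of the same sign, and then reverse $t$ on $A$. This map is
injective for a given pattern, and it leaves no edge of $\Gamma$ broken.
The other edges of $W$ keep their values of $s_xs_y$ and $t_xt_y$, because
every edge of $W$ at a converted site belongs to $\Gamma$.

If $d\ge4$ we follow Ding and Zhuang~\cite{DZ} and transform the disorder
as well. Let $B^A$ be obtained by reversing $B_e$ on the vertical edges
that touch $A$. With $\mathcal Z$ the partition function of
(\ref{eq:eff}), put
\[
\Delta_A=\ln\mathcal Z(B^A)-\ln\mathcal Z(B).
\]
If $d\le3$, put $\Delta_A=0$. Under the joint transformation, a vertical
term changes only if it touches a converted site.

We now compute the change of (\ref{eq:eff}), leaving aside the remainders.
An edge of $\Gamma$ between two $t$-sites gains $2K$. The other edges of
$\Gamma$ touch a converted site and lose nothing. A converted site gains
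at least $5dK$ from $h_x$ and loses at most $4K$ on vertical edges. This
leaves at least $K$ for each of its edges. The thermal probability of a
pattern is therefore at most
\begin{equation}
\label{eq:peierls}
e^{-K|\Gamma|+\Delta_A}\,V,\qquad\mbox{with}\quad\E V\le2^{7|\Gamma|}.
\end{equation}
Here $V=\exp(2\sum\|R\|)$, the sum running over the at most $7|\Gamma|$
remainders that can change, and we used (\ref{eq:rem}).

On $\cK_F$ we exchange the roles of $s$ and $t$, and take $W=\Lambda_L$ in
every dimension. All edges have the coupling $K$ for $s$, and
$|K_e|\le K$. Thus (G) and (\ref{eq:peierls}) hold with $\Delta_A=0$.

\subsection{The ferromagnet, and the spin glass for $d=2,3$}

Consider $\cK_F$. By (G), $s_xs_y\ne1$ requires a contour of some size $n$
within distance $Cn$ of $x$ or $y$. There are at most $C^n$ such patterns.
For large $K$, (\ref{eq:peierls}) gives $\PP(s_xs_y\ne1)\le Ce^{-K}$. With
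(\ref{eq:principal}) this proves Theorem~\ref{th:main}(b).

On $\cK_{SG}$, (\ref{eq:principal}) gives
$\E\,C_{ij}^2\ge(1-\varepsilon/4)^2\,\E\av{t_xt_y}^2$. The first half of
(c) thus follows from
\begin{equation}
\label{eq:EA}
\E\av{t_xt_y}^2\ge1-\varepsilon/2 .
\end{equation}
For $d\le3$, the argument just given yields $\PP(t_xt_y\ne1)\le Ce^{-K}$,
and hence (\ref{eq:EA}).

We prove the second half of (c) in all dimensions. Given the other sites,
$x$ is an $s$-site with probability at most
\[
\exp\Bigl(-5dK+4dK+2\|R_x\|+2\sum_{e\ni x}\|R_e\|\Bigr).
\]
On one sublattice these bounds are independent, with mean at most
$2^{2d+1}e^{-dK}$. Counting self-avoiding paths, we obtain for large $K$
\begin{equation}
\label{eq:perc}
\PP(\mbox{$x$ and $y$ are joined by a path of $s$-sites})\le Ce^{-c|x-y|}.
\end{equation}
Reversing $s$ on a cluster of $s$-sites preserves (\ref{eq:eff}). Suppose
that no cluster contains both a site of $i$ and a site of $j$. Reversing
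the clusters at $i$ then changes the sign of $m_i^0$ and leaves $m_j^0$
fixed. The decay of $|\E\,C_{ij}|$ follows from (\ref{eq:mask}) and
(\ref{eq:perc}). In the same way,
\begin{equation}
\label{eq:ss}
\E|\av{s_xs_y}|\le Ce^{-c|x-y|}.
\end{equation}

\subsection{The spin glass for $d\ge4$: order within a layer}

The layers have dimension $D=d-1\ge3$. We first bound $\Delta_A$. The
argument combines the concentration estimate of Ref.~\cite{DZ} with the
coarse graining of Fisher, Fr\"ohlich and Spencer~\cite{FFS}. We give it
in full, since we need it with free boundaries and for several contours at
once.

\begin{lemma}
\label{lem:chain}
Fix $o\in W$ and $m\ge1$. Let $\mathcal A$ be the family of sets
$A\subset W$, with $|A|\le|W|/2$, such that $o$ and the endpoints of
$\partial A$ lie in a connected set of at most $m$ sites. For $h\ge1$,
\[
\PP\Bigl(\max_{A\in\mathcal A}|\Delta_A|>C_1hm\Bigr)
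\le C\exp(-ch^2m^{1/4}).
\]
\end{lemma}

\begin{proof}
Fix all the disorder except the signs $\epsilon_e$ on the vertical edges
that touch $A\triangle A'$. There are at most $2|A\triangle A'|$ of them.
The variables $\ln\mathcal Z(B^A)$ and $\ln\mathcal Z(B^{A'})$ have the
same conditional law, and one sign changes either of them by at most $2$.
The bounded difference inequality gives
\begin{equation}
\label{eq:incr}
\PP(|\Delta_A-\Delta_{A'}|>v)\le4\exp\bigl(-v^2/(16|A\triangle A'|)\bigr).
\end{equation}

For $\ell=1,2,4,\dots,L$, divide $W$ into cubes of side $\ell$. Let
$A_\ell$ be the union of those that are more than half filled by $A$, so
that $A_1=A$ and $A_L=\emptyset$. In a box $Q$ with sides between $\ell$
and $2\ell$, the isoperimetric inequality reads
\[
\min(|A\cap Q|,|Q\setminus A|)\le C\ell\,|\partial A\cap Q| .
\]
Applied to single cubes, it gives $|A\triangle A_\ell|\le C\ell m$. Call
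{\sl face} a pair of adjacent cubes of which exactly one is in $A_\ell$.
By the same inequality, a face contains at least $c\ell^{D-1}$ edges of
$\partial A$. There are thus at most $k=\lfloor Cm\ell^{1-D}\rfloor$
faces. If there is none, $A_\ell$ is empty, because $|A|\le|W|/2$. In
particular $A_\ell=\emptyset$ for $\ell>C\sqrt m$.

We count the possible sets $A_\ell$ when $k\ge1$. The faces determine
$A_\ell$ up to complementation. Each face is specified by a site of the
connected set and a direction. List these sites along a walk of at most
$2m$ steps that starts from $o$ and visits the connected set, with
repetitions if there are fewer than $k$. The increments are $k$ lattice
vectors of total length at most $2m$. The number of lists is at most
$(2D)^k\,2^{Dk}\binom{2m+Dk}{Dk}$, whose logarithm is at most
$Cm\ell^{1-D}\ln(2\ell)$. As $D\ge3$, the number of pairs
$(A_\ell,A_{2\ell})$ is at most $C\exp(Cm\ell^{-3/2})$.

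Apply (\ref{eq:incr}) to each pair, with $v=C_2hm\ell^{-1/4}$ and $C_2$
large. The probability that some pair at scale $\ell$ exceeds this value
is at most $C\exp(-h^2m\ell^{-3/2})$. The sum over dyadic
$\ell\le C\sqrt m$ is at most $C\exp(-ch^2m^{1/4})$. If no pair exceeds
it, then
$|\Delta_A|\le\sum_\ell|\Delta_{A_\ell}-\Delta_{A_{2\ell}}|\le C_1hm$.
\end{proof}

We use the lemma twice. A contour of size $n$ whose box contains $x$ lies,
together with $x$, in a connected set of at most $m=Cn$ sites. Choose $h$
such that $C_1hm=Kn/2$. Then (\ref{eq:peierls}) gives
\begin{equation}
\label{eq:point}
\PP(x\mbox{ lies in some box})\le
\sum_{n\ge1}\Bigl[Ce^{-cK^2n^{1/4}}+(Ce^{-K/2})^n\Bigr]=:\varepsilon_K ,
\end{equation}
and $\varepsilon_K\to0$ as $K\to\infty$.

Next, take a row of $L$ sites along the first axis. Let $\Gamma$ be the
union of the contours of its layer whose boxes meet it, and suppose that
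$|\Gamma|=n\ge\delta L$. Each contour $\gamma$ can be joined to the row by
a path of length at most $C|\gamma|$. This gives a connected set of at
most $m=Cn/\delta$ sites, containing a fixed site of the row. The number
of patterns is thus at most $e^{Cn/\delta}$. We take $h=1$, and $K$ large
compared to $1/\delta$, and find
\[
\PP(|\Gamma|\ge\delta L)\le\sum_{n\ge\delta L}
\Bigl[Ce^{-cn^{1/4}}+e^{(C/\delta-K)n}\Bigr]\le C'e^{-c'L^{1/4}} .
\]
Let $\mathcal G$ be the event that $|\Gamma|<\delta L$ for all the
$L^{d-1}$ rows of $\Lambda_L$. Then
\begin{equation}
\label{eq:good}
\PP(\mathcal G^c)\le C'e^{-c'L^{1/4}}.
\end{equation}
Let $M_n=\pm1$ be the sign of the sum of $t$ over layer $n$, with $+1$ in
case of a tie. On $\mathcal G$, every contour has fewer than $\delta L$
edges, and the boxes cover at most a fraction $2\delta<1/2$ of each row.
By (G), $t_x=M_n$ at all the other sites of layer $n$.

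\subsection{The spin glass for $d\ge4$: locking of the layers}

It remains to show that the relative orientations of all the layers are
fixed by the disorder. Consider the $N=L^{d-1}$ vertical edges between
layers $n$ and $n+1$. Put $g=M_nM_{n+1}$, and $X_e=t_xt_y$ for $e=xy$.
Reversing $\epsilon_e$ changes $\av g$ into
$\av g^{(e)}=\av{ge^{-2B_eX_e}}/\av{e^{-2B_eX_e}}$. Hence
\[
\epsilon_e\bigl(\av g-\av g^{(e)}\bigr)=\av{(g-\av g)\,\phi_e},
\qquad
\phi_e=\epsilon_e\,\frac{1-e^{-2B_eX_e}}{\av{e^{-2B_eX_e}}}.
\]
The disorder average of the left hand side is $2\E[\epsilon_e\av g]$. We
sum over $e$ and write $\Phi=\sum_e\phi_e$. Since $g^2=1$,
\begin{equation}
\label{eq:ibp}
\E\bigl\langle(1-g\av g)\,g\Phi\bigr\rangle
=2\,\E\Bigl[\av g\sum_e\epsilon_e\Bigr]\le2\sqrt N .
\end{equation}

We have $\phi_e=0$ if $X_e=0$. If $X_e=\pm1$, the bound $|B_e|\le\eta$
gives $|B_e|\le X_e\phi_e\le3|B_e|$. On $\mathcal G$, $X_e=g$ on all but
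at most $4\delta N$ edges, so that
$g\Phi\ge\sum_e|B_e|-4\delta N$. Moreover $\sum_e|B_e|\ge\bar bN/2$,
except with probability $e^{-c'N}$. By the choice of $\delta$ and by
(\ref{eq:good}), $g\Phi\ge\bar bN/4$ outside an event of probability
$C'e^{-c'L^{1/4}}$. On that event we use $|\Phi|\le N$. The factor
$1-g\av g$ lies in $[0,2]$ and has thermal average $1-\av g^2$. Thus
(\ref{eq:ibp}) yields
\[
\E\bigl(1-\av g^2\bigr)\le C'N^{-1/2}.
\]

Two replicas disagree on $g$ with probability $\frac12\E(1-\av g^2)$. They
therefore agree on all the products $M_nM_{n+1}$, except with probability
$C'L^{(3-d)/2}$, which tends to zero for $d\ge4$. Using (\ref{eq:point})
and (\ref{eq:good}), the product $t_xt_y$ takes the same nonzero value in
both replicas, except with probability $4\varepsilon_K+o(1)$. Hence
$\E\av{t_xt_y}^2\ge1-8\varepsilon_K-o(1)$, uniformly in $x$ and $y$. This
proves (\ref{eq:EA}) and completes Theorem~\ref{th:main}(c).

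\subsection{Chaos and pure states for $d\ge4$}

\noindent{\sl Chaos:}
We adapt the spectral argument of Chatterjee~\cite{Chatterjee}. Let $f$ be
the second term of (\ref{eq:principal}). Choose two consecutive layers
whose vertical edges separate $x$ from $y$, and exchange $\theta_1$ and
$\theta_2$ in all the $t$-links on these edges. This preserves the law of
the disorder and reverses the corresponding $B_e$. It is equivalent to
reversing $t$ in all the layers above, so it changes the sign of $f$. The
average of $f$ over these links alone is therefore zero.

Let $f=\sum_Sf_S$ be the orthogonal (Efron-Stein) expansion over sets $S$
of random bonds. We have just shown that $f_S=0$ unless $S$ meets each of
$|x_d-y_d|$ disjoint sets. If $f'$ is the value after resampling,
\[
0\le\E[ff']=\sum_S(1-\rho)^{|S|}\,\E f_S^2\le(1-\rho)^{|x_d-y_d|}.
\]
With (\ref{eq:ss}), we obtain
$\E[C_{ij}C'_{ij}]\le(1-\rho)^{|x_d-y_d|}+Ce^{-c|x-y|}$. The mean square
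overlap is the average of the left hand side over pairs of principal
spins. This proves (d).

\medskip\noindent{\sl Pure states:}
Let $\zeta_n$ be uniform independent signs, independent of the bonds.
Impose $s_x=0$ and $t_x=\zeta_{x_d}$ outside $\Lambda_L$. In a given
layer, apply section~\ref{sec:method} with $W$ the concentric cube of side
$2L$. The set $W\setminus\Lambda_L$ is connected, has no broken edge and
fills more than half of $W$. Thus $A\subset\Lambda_L$, and erasing a
contour respects the boundary condition. A site outside the box of a
contour can be joined to $W\setminus\Lambda_L$ by a straight path that
avoids this box. Hence $t_x=\zeta_{x_d}$ outside all the boxes, and the
proof of (\ref{eq:point}) gives
$\PP(t_x\ne\zeta_{x_d})\le\varepsilon_K$.

Average over the translates of $\Lambda_L$ that contain the origin, and
take a weak limit. We obtain a translation invariant joint law of the
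bonds, $\zeta$ and $(s,t)$. Under it, $\zeta$ is independent of the bonds,
and the conditional law of $(s,t)$ given the bonds is a Gibbs state. Let
$M_n$ now be the sign of the spatial mean of $t$ in the infinite layer
$n$, which exists by the ergodic theorem. Markov's inequality gives
$\PP(M_n\ne\zeta_n)\le2\varepsilon_K<1/2$.

Suppose that the conditional law of the sequence $M$ given the bonds were
almost surely atomic. Then $M$ would belong to a countable set independent
of $\zeta$. By the law of large numbers it would differ from $\zeta$ on
half of the layers, a contradiction. With positive probability, there is
thus a Gibbs state in which the law of $M$ is not purely atomic. But $M$
is a tail variable, constant in each pure state, and every Gibbs state is
a mixture of pure states. There must then be uncountably many of them. The
translates of an event of positive probability cover almost all bond
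configurations, so (e) follows. Theorem~\ref{th:main} is proved.

\section{Exact frontier for $\pm J$ disorder -- $\mu=0$; $(\lambda,T)$
phase diagram}
\label{sec:exact}

We now construct the model of Theorem~\ref{th:exact}. A site carries its
principal spins, a mask with one balanced network, and two more spins
$v_x,w_x$. Frozen bonds produce the field $v_x\pm w_x$ on $\sigma_x^\pm$.
These four spins form a frustrated square, and the trace over
$\sigma_x^\pm$ is the constant $4\cosh2\beta$. Each edge $xy$ carries two
structures.
\begin{enumerate}
\item The first is a $t$-link with $w$ in place of $r$. Its network is one
frozen bond $+1$, and all the bonds of the link are multiplied by a
constant $J>0$.
\item The second is a network from $v_x$ to $v_y$, made of two parts in
series. One part is a random bond in parallel with a frozen bond $+1$. The
other is frozen. It consists of a bond $5/2$, three two-bond paths
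$(1,-1)$ and one two-bond path $(1/2,1/2)$, all in parallel.
\end{enumerate}

After decimation, the fields $t_x=\xi_xw_x$, $v_x$ and $\xi_x$ are
independent. The field $t$ is a pure Ising ferromagnet with transmission
$\kappa_0(\beta J)^2\tanh\beta J$. By (\ref{eq:k0}) this increases from
$0$ to $1$ with $\beta J$. Thus $t$ orders below a temperature $T_t$
proportional to $J$, and is disordered above it.

Put $z=e^{-2\beta}$. The frozen part of the second structure has the
coupling
\[
K_0=\frac52\beta-\frac32\ln\cosh2\beta+\frac12\ln\cosh\beta
=\frac12\ln\frac{4(1+z)}{(1+z^2)^3}.
\]
The field $v$ is therefore a diluted ferromagnet. Its edges are present
with probability $p=1-\lambda$, and have the transmission
\begin{equation}
G(z)=\frac{1-z^2}{1+z^2}\,\tanh K_0(z).
\end{equation}
On $[0,1]$ the function $K_0$ is concave, with $K_0(0)=\ln2$ and
$K_0(1)=0$. Hence $\tanh K_0$ is positive and concave on $[0,1)$, and
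$\ln G$ is strictly concave there. We also have $G(0)=3/5$, $G'(0)>0$ and
$G(1)=0$. So $G$ has a single maximum, at a temperature $T_*$, and its
derivative vanishes nowhere else in $[0,1)$. We choose $J$ such that
$T_t>T_*$ and $G>3/5$ at $T_t$. One such choice is $e^{-2/T_t}=1/10$,
because $3/5<G(1/10)<G(1/20)$.

Let $\mathcal M(p,g)$ be the mean magnetization of a diluted ferromagnet
with transmission $g$ and boundary spins $+1$. We compare its two
derivatives in a finite cube, in the manner of Ref.~\cite{ACCN}. For
$e=xy$, let $\av{\cdot}_e$ be the thermal average with $e$ removed.
Inserting $e$ increases the magnetization at the origin by
\[
I_e=g\,\frac{\av{v_0v_xv_y}_e-\av{v_0}_e\av{v_xv_y}_e}{1+g\av{v_xv_y}_e},
\qquad\mbox{and}\qquad
g\,\partial_gI_e=\frac{I_e}{1+g\av{v_xv_y}_e}.
\]
Griffiths' inequalities give $I_e\ge0$ and $0\le\av{v_xv_y}_e\le1$. Since
$\partial_p\mathcal M=\sum_e\E I_e$ and
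$\partial_g\mathcal M=p\sum_e\E\,\partial_gI_e$, we obtain
\[
\tfrac12\,p\,\partial_p\mathcal M\le g\,\partial_g\mathcal M
\le p\,\partial_p\mathcal M .
\]
As $g$ grows, $\mathcal M$ is thus non decreasing at fixed $p\sqrt g$ and
non increasing at fixed $pg$. Both properties pass to the infinite volume
limit.

In that limit, define $p_c(g)=\sup\{p\le1:\mathcal M(p,g)=0\}$. It is at
least the percolation threshold. Let $g_c$ be the critical transmission of
the pure model. By Onsager's solution and monotonicity in $d$,
$g_c\le\sqrt2-1<3/5$. The two properties above give
\begin{equation}
\label{eq:lip}
\frac g{g'}\le\frac{p_c(g')}{p_c(g)}\le\Bigl(\frac g{g'}\Bigr)^{1/2}
\qquad(g_c<g<g'<1),
\end{equation}
and the left inequality holds for all $0<g<g'<1$. So $p_c$ is continuous,
and above $g_c$ it is strictly decreasing and smaller than $1$. We define
\begin{equation}
\lambda_F(T)=1-p_c\bigl(G(e^{-2/T})\bigr).
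\end{equation}
Statement (d) follows from (\ref{eq:lip}) and the shape of $G$, with
$\lambda_0=1-p_c(3/5)$.

It remains to identify the phases. Fixing all the site spins outside a
cube to $+1$ fixes $v=t=1$ there. In the limit,
\begin{equation}
\label{eq:magn}
\av{\sigma_x^\pm}=\tfrac12\tanh(2\beta)\,
\bigl(\av{v_x}\pm\av{t_x}\tanh Y_x\bigr).
\end{equation}
Its mean is positive if $\lambda<\lambda_F$, which is (b). If
$\lambda>\lambda_F$, then almost surely $\av{v_x}=0$ for all $x$, and the
networks between the $v$'s carry no magnetization. Neither do the masks.
By (\ref{eq:magn}) and the proof of Lemma~\ref{lem:mask}, every other
magnetization is some $\tanh Y_x$ times a factor independent of $Y_x$. Its
distribution is therefore even. This factor is the thermal average of an
odd, hence linear, function of at most two $t$'s, and it vanishes for
$T>T_t$. For $T<T_t$, (\ref{eq:magn}) has a positive second moment. This
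proves (a) and (c), and completes Theorem~\ref{th:exact}.

\section{Diluting a spin liquid}
\label{sec:liquid}

Remove the second structure from the edges of the last model, and set
$\lambda=0$. If $\mu=0$ there is no disorder and every $Y_x$ vanishes. By
the argument of Lemma~\ref{lem:mask}, $C_{ij}=0$ at all temperatures
whenever $i$ and $j$ have no site in common. The masks have an extensive
entropy. The pure system is in this sense a spin liquid, although the
three-spin variable $t$ orders below $T_t$.

For any $0<\mu<1$, the fields $Y_x$ polarize the masks at random. By
(\ref{eq:magn}), the system is then a spin glass for $T<T_t$ and a
paramagnet for $T>T_t$. This realizes item (iii) in finite dimensions,
with an arbitrarily weak dilution. The spin glass region of Fig.~5 of
Ref.~\cite{MP}, which opens upon heating, is covered by
Theorem~\ref{th:main} away from its boundary.

\section{Conclusion: prescribed {\sl versus} exact phase diagrams}

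\subsection{The two constructions}

In Theorem~\ref{th:main} the two orders exclude each other on each dimer,
and the same spins are nearly saturated in both ordered phases. Any finite
sequence of phases can be obtained upon cooling, or upon changing either
concentration. On the other hand, we have no bound on the size of the unit
cell, and the transitions themselves are not described.

In Theorem~\ref{th:exact} the unit cell is small, and the frontier is
controlled from the tricritical point down to $T=0$. This is possible
because the two orders decouple after decimation. As a result the line
$T=T_t$ continues inside the ferromagnet, where it marks the onset of a
mixed phase.

The spin glass of Theorem~\ref{th:exact}, and that of
Theorem~\ref{th:main} for $d\le3$, are of the Mattis type~\cite{Mattis}: a
local, disorder dependent change of signs reveals a ferromagnet.
Properties (d) and (e) show that the phase obtained for $d\ge4$ is of a
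different nature.

\subsection{Concluding remarks}

Temperature dependent couplings obtained by decoration were used for
reentrance by Syozi and by Nakano~\cite{Syozi}, and with quenched disorder
by Pei~\cite{Pei1}. Pei's model has no frozen bond and obeys Nishimori's
inequality. The simulation of multi-spin terms by pair exchanges is also
well known~\cite{Cubitt}. The masks borrow the idea of secret sharing in
circuits, in which no single wire reveals the hidden bit~\cite{ISW}.

Ferromagnetic layers coupled by bonds of random sign were proposed by
White and Fisher~\cite{WF}, who argued in the manner of Imry and Ma that
they have infinitely many states for $d>3$. They did not count them as
spin glasses, because the couplings and the averaged spin correlations
have long range order. Their glassy examples use specially correlated
exchanges, and they asked how short ranged the interactions and these
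correlations could be. Theorem~\ref{th:main} gives infinitely many states
with finite range exchanges, independent disorder on a periodic lattice,
and short ranged averaged two-spin correlations.

We do not know whether properties (d) and (e) can hold on a periodic
lattice in three dimensions. M\'elin and Peysson also expected the turning
point to be generic among models with frozen exchanges. The present
results concern existence and leave that question open.

\begin{thebibliography}{99}
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. {\bf 66}, 1169
(1981).
\bibitem{MP} R. M\'elin and S. Peysson, {\sl Spin glass behavior upon
diluting frustrated magnets and spin liquids: a Bethe-Peierls treatment},
arXiv:cond-mat/9904432.
\bibitem{Guven} C. G\"uven, A.N. Berker, M. Hinczewski and H. Nishimori,
Phys. Rev. E {\bf 77}, 061110 (2008).
\bibitem{Pei1} Y.R. Pei, {\sl Vertical and reentrant ferromagnetic
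boundaries below the Nishimori point}, arXiv:2609.37479.
\bibitem{Pei2} Y.R. Pei, {\sl Positive-temperature spin-glass order on the
three-dimensional Migdal-Kadanoff lattice}, arXiv:2609.38220.
\bibitem{vdBM} J. van den Berg and C. Maes, Ann. Probab. {\bf 22}, 749
(1994); C.M. Newman, in {\sl Probability and Phase Transition}, edited by
G. Grimmett (Kluwer, 1994).
\bibitem{DZ} J. Ding and Z. Zhuang, {\sl Long range order for random field
Ising and Potts models}, arXiv:2110.04531.
\bibitem{FFS} D.S. Fisher, J. Fr\"ohlich and T. Spencer, J. Stat. Phys.
{\bf 34}, 863 (1984).
\bibitem{Chatterjee} S. Chatterjee, {\sl Spin glass phase at zero
temperature in the Edwards-Anderson model}, arXiv:2301.04112.
\bibitem{ACCN} M. Aizenman, J.T. Chayes, L. Chayes and C.M. Newman,
J. Phys. A {\bf 20}, L313 (1987).
\bibitem{Mattis} D.C. Mattis, Phys. Lett. A {\bf 56}, 421 (1976).
\bibitem{Syozi} I. Syozi, Prog. Theor. Phys. {\bf 39}, 1367 (1968);
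H. Nakano, Prog. Theor. Phys. {\bf 40}, 231 (1968).
\bibitem{Cubitt} G. De las Cuevas and T.S. Cubitt, Science {\bf 351}, 1180
(2016).
\bibitem{ISW} Y. Ishai, A. Sahai and D. Wagner, {\sl Private circuits:
securing hardware against probing attacks}, CRYPTO 2003.
\bibitem{WF} O.L. White and D.S. Fisher, {\sl Scenario for spin glass
phase with infinitely many states}, arXiv:cond-mat/0412335.
\end{thebibliography}
\end{document}
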